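\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\hn}{\mathcal H^{N-1}}
\newcommand{\ombar}{\overline\Omega}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tilt}{Tilt}

\title[Regular critical points of free-discontinuity functionals]{Regular critical points of free-discontinuity functionals: local minimality and phase-field approximation}
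\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the strict forms of the classical necessary conditions are sufficient for the $L^1$-local minimality of a smooth crack. This holds in any dimension, for vector-valued maps, nonconvex bulk energies and anisotropic surface energies. Unstable critical points become local minimizers under finitely many constraints. We deduce that every nondegenerate regular critical point of the Mumford--Shah functional, whatever its Morse index, is a limit of critical points of the Ambrosio--Tortorelli functionals.
\end{abstract}

\maketitle

\section{Introduction}

The Mumford--Shah functional \cite{MS} and the energies of brittle fracture in finite elasticity \cite{FM,DFT} have the form
\begin{equation}\label{F}
F(v):=\int_\Omega W(x,v,\nabla v)\,dx+\int_{J_v}\varphi(x,\nu_v)\,d\hn ,
\end{equation}
where $\Omega\subset\R^N$ and $v:\Omega\to\R^d$ jumps across an unknown set $J_v$ with normal $\nu_v$. Such functionals have many critical points. We address two questions about them: which ones are local minimizers, and which ones are detected by the phase-field approximation used to compute them.

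For the Mumford--Shah functional, Cagnetti, Mora and Morini \cite{CMM} introduced the second variation and showed that its positivity gives minimality under small $C^2$ deformations of the jump set. Bonacini and Morini \cite{BM} obtained minimality in the $L^1$-topology when $N=2$, and proposed to extend the result to more general functionals. Triple junctions were studied in \cite{Cri}, and the local minimality of uncracked states in \cite{CGP}. Second variations are also the main tool in the recent solution of the Mumford--Shah conjecture \cite{Dea}.

The proof in \cite{BM} relies on a scalar calibration \cite{Mor} and on the regularity theory for quasi-minimizers. Neither is available for \eqref{F} in general. Moreover, a positive second variation cannot be enough: already without jumps, one needs quasiconvexity in the interior and at the free boundary \cite{Mey,BaMa}. For that case a sufficiency theorem was proved by Grabovsky and Mengesha \cite{GM}; see also \cite{CCK}.

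Our first result, Theorem~\ref{teo:min}, is a sufficiency theorem for \eqref{F}, for all $N\ge2$ and $d\ge1$. Let $u$ be a critical point with a nonvanishing jump across a smooth hypersurface. Assume that the second variation is positive, that $W$ is strongly quasiconvex at the values taken by $\nabla u$ (also at the free boundary, crack faces included), and that $\varphi$ is strongly convex at the normals of the crack. Then
$$
F(v)\ge F(u)+c\,\D(v)
$$
for all competitors $v$ close to $u$ in $L^1$. Here $\D(v)$ is a squared distance from $u$, which measures both the gradient and the jump set of $v$. No global convexity or quasiconvexity is required, and $F$ need not be lower semicontinuous. If $u$ is unstable, the same inequality holds after adding a penalization of finite rank. This is the analogue for cracks of White's minimax property of minimal surfaces \cite{Whi,IM}.

The second question concerns the Ambrosio--Tortorelli functionals $AT_\e$ \cite{AT}. Their critical points are known to converge to critical points of the Mumford--Shah functional when the energies converge; see \cite{BMR,BRR}. The converse fails in general, already in one dimension \cite{FLS}. In higher dimensions it was known, to our knowledge, only for isolated local minimizers, through the Kohn--Sternberg theorem \cite{KS}, \cite{BM}. The abstract saddle point theorem of \cite{JS} gives convergence of critical values, but not of critical points. In Theorem~\ref{teo:AT} we prove the converse for every nondegenerate regular critical point, in any dimension and with any Morse index. The corresponding theorem for the Allen--Cahn equation is due to Pacard and Ritor\'e \cite{PR}, and a variational proof was given by De Philippis and Pigati \cite{DPP}.

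We now outline the proofs. The first one uses no regularity theory: we modify an arbitrary competitor $v$ and keep all errors small compared with $\D(v)$. Since the jump of $u$ does not vanish, a level set of a suitable function of $(x,v)$ separates the domain along $J_v$, up to holes of area $o(\D(v))$. We replace its boundary by a Lipschitz graph, and then replace $v$ by a Lipschitz map on each side, using the truncation method of \cite{AcFu}. The discarded parts have a positive cost. The remaining variation is expanded to second order. As in \cite{GM}, its weak limit is controlled by the second variation, and the rest by quasiconvexity.

For the second theorem we deform phase-field configurations by a finite-dimensional family of diffeomorphisms of $\Omega\times\R$. We maximize $AT_\e$ over this family and then minimize over the configurations, in the spirit of the generalized Nehari method \cite{SW}. Theorem~\ref{teo:min} forces the minimizers to converge to $u$.

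The results have three limitations. Crack tips and junctions are not treated. The bulk energy must control the full gradient, which excludes linearized elasticity. Finally, $u$ is assumed to be smooth up to the edge where the crack meets $\partial\Omega$, which \cite{BM} does not require.

\smallskip
Section~\ref{sect:prelim} contains the notation, and Section~\ref{sect:setting} the statements. The second variation is computed in Section~\ref{sect:var}. The reduction to Lipschitz variations occupies Section~\ref{sect:red}, and the two theorems are proved in Sections~\ref{sect:proof} and~\ref{sect:AT}. Section~\ref{sect:ex} gives applications and examples, and the Appendix contains a lemma on quasiconvexity.

\section{Notation and preliminaries}\label{sect:prelim}

\subsection{Geometric preliminaries}
Let $\Omega\subset\R^N$, $N\ge2$, be open, bounded and connected, with smooth boundary and outer normal $\nu_{\partial\Omega}$. Let $\Gamma\subset\ombar$ be a smooth compact hypersurface, transversal to $\partial\Omega$, with boundary $\partial\Gamma=\Gamma\cap\partial\Omega$ (possibly empty). We assume that $\Omega\setminus\Gamma$ is the union of two disjoint open sets $\Omega^\pm$ whose closures intersect exactly in $\Gamma$. The unit normal $\nu$ to $\Gamma$ points into $\Omega^+$. For $x_0\in\overline{\Omega^\pm}$, the tangent cone $C^\pm_{x_0}$ of $\Omega^\pm$ at $x_0$ is the whole space, a half-space or a wedge.

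Fix a smooth vector field $X$ on $\ombar$, tangent to $\partial\Omega$, with $X\cdot\nu=1$ on $\Gamma$. Its flow gives coordinates $(y,t)\in\Gamma\times(-t_0,t_0)$ on a neighborhood $\mathcal U$ of $\Gamma$ in $\ombar$. We shrink $t_0$ when needed. We have $X\cdot\nabla t=1$ in $\mathcal U$ and $\nabla t=\nu$ on $\Gamma$. We write $dy$ for the surface measure on $\Gamma$ or on $\partial\Gamma$. Then $dx=j\,dy\,dt$ with $j(y,0)=1$, and $d\hn=j_\partial\,dy\,dt$ on $\partial\Omega\cap\mathcal U$. We set
$$
e:=\nabla t/|\nabla t|\quad\text{in }\mathcal U,\qquad e:=0\quad\text{outside }\mathcal U .
$$

A function $\psi$ on $\Gamma$ is extended to $\mathcal U$ independently of $t$, and $\nabla\psi$ is the gradient of this extension. Fix $\zeta\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$. If $\psi$ is Lipschitz and small, the map $\Theta_\psi(y,t):=(y,t+\zeta(t)\psi(y))$, extended by the identity, is a bi-Lipschitz map of $\ombar$ onto itself. We set $\Omega^\pm_\psi:=\Theta_\psi(\Omega^\pm)$ and $\Gamma_\psi:=\Theta_\psi(\Gamma)=\{t=\psi(y)\}$. The normal $\nu_\psi$ to $\Gamma_\psi$ satisfies
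\begin{equation}\label{area}
\nu_\psi\,d\hn=(\nabla t-\nabla\psi)\,j\,dy .
\end{equation}

We also fix an open set $D\subset\Omega$, possibly empty, on which the Dirichlet condition is imposed. We require that $\overline D\cap\overline{\mathcal U}=\emptyset$ and that $|D\cap B_r(x)|\ge cr^N$ for $x\in\overline D$ and $r\le1$.

\subsection{Functions of bounded variation}
We follow the notation of \cite{AFP}. For a set $E$ of finite perimeter, $\partial^*E$ is its reduced boundary in $\Omega$, $\nu_E$ is its inner normal, and $P(E):=\hn(\partial^*E)$. We shall use the isoperimetric inequality $|E|^{(N-1)/N}\le CP(E)$ for $|E|\le|\Omega|/2$, and the coarea formula for scalar $\phi\in SBV(\Omega)$:
\begin{equation}\label{coarea}
\int_a^b\hn(\partial^*\{\phi>s\}\setminus J_\phi)\,ds=\int_{\{a<\phi<b\}}|\nabla\phi|\,dx .
\end{equation}
The symbol $M$ denotes the Hardy--Littlewood maximal operator on $\Gamma$ or on $\Omega^\pm$.

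\begin{lemma}[Lipschitz truncation]\label{lem:lip}
Let $O$ be $\Gamma$, $\Omega^+$ or $\Omega^-$. Let $\phi\in BV(O;\R^d)$ satisfy $|\phi|\le\theta\le\Lambda$, and assume that $M|D\phi|\le\Lambda$ outside a Borel set $R$. Then there is a $C\Lambda$-Lipschitz map $\tilde\phi$, with $|\tilde\phi|\le\theta$, which equals $\phi$ a.e.\ outside $R$. If $\phi=0$ in $D\cap O$, we can take $\tilde\phi=0$ in $D\cap O$.
\end{lemma}

This follows from the maximal function estimate for $|\phi(x)-\phi(x')|$, as in \cite[Theorem~5.34]{AFP}. For the last assertion, the Poincar\'e inequality and the density condition on $D$ give $|\phi|\le C\Lambda\dist(\cdot,D\cap O)$ a.e.\ outside $R$. Hence we may prescribe the value $0$ on $D\cap O$ before extending.

\section{Setting and main results}\label{sect:setting}

Let $d\ge1$ and $p>1$. We assume that $W\in C^2(\ombar\times\R^d\times\R^{d\times N})$ satisfies
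\begin{equation}\label{growth}
L^{-1}|\xi|^p-L\le W(x,a,\xi)\le L_1(a)(1+|\xi|^p),
\end{equation}
with $L>0$ and $L_1$ locally bounded. The function $\varphi(x,n)$ is positive and of class $C^3$ on $\ombar\times(\R^N\setminus\{0\})$, and it is even and $1$-homogeneous in $n$. We set $V(\xi):=(1+|\xi|^2)^{p/2}-1$.

Let $u^\pm\in C^3(\ombar;\R^d)$ and let $u:=u^\pm$ in $\Omega^\pm$. The \emph{admissible class} is
$$
\mathcal A:=\{v\in SBV(\Omega;\R^d):v=u\text{ a.e.\ in }D\}.
$$
We denote by $W^\pm(x)$, $f^\pm(x)$, $\sigma^\pm(x)$ and $D^2W^\pm(x)$ the values at $(x,u^\pm(x),\nabla u^\pm(x))$ of $W$, $\partial_aW$, $\partial_\xi W$ and the Hessian of $W$ in $(a,\xi)$. In $\mathcal U$ we set $Z(x):=\partial_n\varphi(x,\nabla t)$. The \emph{excess functions} are
\begin{align*}
\E^\pm(x,a,\xi)&:=W(x,u^\pm+a,\nabla u^\pm+\xi)-W^\pm-f^\pm\cdot a-\sigma^\pm:\xi,\\
\W(x,n)&:=\varphi(x,n)-Z(x)\cdot n .
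\end{align*}

\begin{definition}\label{def:crit}
We call $u$ a \emph{regular critical point} of $F$ if
\begin{itemize}
\item[(i)] $\dive\sigma^\pm=f^\pm$ in $\Omega^\pm\setminus\overline D$, and $\sigma^\pm$ has zero normal component on $\partial\Omega^\pm\setminus\overline D$;
\item[(ii)] $\dive Z=W^+-W^-$ on $\Gamma$;
\item[(iii)] $Z\cdot\nu_{\partial\Omega}=0$ on $\partial\Gamma$;
\item[(iv)] $u^+\ne u^-$ at every point of $\Gamma$.
\end{itemize}
It satisfies the \emph{strong Weierstrass conditions} if there is $\kappa>0$ such that
\begin{itemize}
\item[(W1)] $\W(y,n)\ge\kappa|n-\nu(y)|^2$ for all $y\in\Gamma$ and $|n|=1$;
\item[(W2)] $\int_{C^\pm_{x_0}}\E^\pm(x_0,0,\nabla\phi)\,dx\ge\kappa\int_{C^\pm_{x_0}}V(\nabla\phi)\,dx$ for all $x_0\in\overline{\Omega^\pm\setminus D}$ and all compactly supported Lipschitz maps $\phi:\R^N\to\R^d$.
\end{itemize}
\end{definition}

The function $\W(x,\cdot)$ vanishes to second order at $e(x)$. Hence, for small $t_0$, condition (W1) implies
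\begin{equation}\label{W1}
\W(x,n)\ge c\,|n-e(x)|^2\qquad\text{for }x\in\mathcal U,\ |n|=1 .
\end{equation}

A \emph{smooth variation} is a pair $(\psi,w)$, with $w=(w^+,w^-)$, where $\psi\in C^\infty(\Gamma)$ and the maps $w^\pm\in C^\infty(\ombar;\R^d)$ vanish near $\overline D$. For small $\psi$ it determines the competitor
$$
u_{\psi,w}:=u^\pm+w^\pm\quad\text{in }\Omega^\pm_\psi .
$$
Let $\V$ be the closure of the smooth variations in $H^1(\Gamma)\times H^1(\Omega^+;\R^d)\times H^1(\Omega^-;\R^d)$. It contains all Lipschitz pairs with $w=0$ in $D$. Set
$$
h:=(\dive Z-W^++W^-)j,\qquad b:=-(Z\cdot\nu_{\partial\Omega})j_\partial,\qquad q^\pm:=\partial_t(j\,\sigma^\pm\nabla t).
$$
The \emph{second variation} is the following quadratic form on $\V$:
\begin{align}
\partial^2F[\psi,w]&:=\sum_\pm\int_{\Omega^\pm}D^2W^\pm[(w^\pm,\nabla w^\pm)]^2\,dx+\int_\Gamma\partial_n^2\varphi(y,\nu)[\nabla\psi]^2\,dy+Q_0(\psi,w),\label{d2F}\\
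Q_0(\psi,w)&:=\int_\Gamma\partial_th\,\psi^2\,dy+\int_{\partial\Gamma}\partial_tb\,\psi^2\,dy+2\sum_\pm\pm\int_\Gamma w^\pm\cdot(\sigma^\pm\nabla\psi-\psi q^\pm)\,dy .\notag
\end{align}
The name is justified by \eqref{taylor} below. By the compactness of traces, $Q_0$ is sequentially weakly continuous on $\V$.

\begin{definition}
A regular critical point is \emph{strictly stable} if $\partial^2F>0$ on $\V\setminus\{0\}$. It is \emph{nondegenerate} if the bilinear form associated with $\partial^2F$ has trivial kernel. Its \emph{index} is the largest dimension of a subspace of $\V$ on which $\partial^2F$ is negative definite.
\end{definition}

We next define the distance from $u$. For a set $E\subset\Omega$ of finite perimeter, let $u_E:=u^+$ in $E$ and $u_E:=u^-$ in $\Omega\setminus E$. Let $\Tilt(E):=\int_{\partial^*E}|\nu_E-e|^2\,d\hn$. For $v\in\mathcal A$ we set
\begin{multline*}
\D(v,E):=\int_\Omega V(\nabla v-\nabla u_E)\,dx+\Tilt(E)+\hn(J_v\triangle\partial^*E)\\
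+|E\triangle\Omega^+|^2+\Bigl(\int_\Omega|v-u|\wedge1\,dx\Bigr)^2,
\end{multline*}
and $\D(v):=\inf_E\D(v,E)$. Then $\D(v)>0$ if $v\ne u$.

Finally, a \emph{moment} is a functional
$$
\ell(v):=\int_\Omega\bigl(\Xi(x,v)-\Xi(x,u)\bigr)\,dx,\qquad\Xi\in C_c^\infty(\ombar\times\R^d).
$$
Its linearization is
$$
\ell'(\psi,w):=\sum_\pm\int_{\Omega^\pm}\partial_a\Xi(x,u^\pm)\cdot w^\pm\,dx-\int_\Gamma\bigl(\Xi(y,u^+)-\Xi(y,u^-)\bigr)\psi\,dy .
$$

\begin{theorem}\label{teo:min}
Let $u$ be a regular critical point of $F$ satisfying the strong Weierstrass conditions.
\begin{itemize}
\item[(a)] If $u$ is strictly stable, there are $c,\delta>0$ such that
$$
F(v)\ge F(u)+c\,\D(v)\qquad\text{for all }v\in\mathcal A\text{ with }\|v-u\|_{L^1}<\delta .
$$
In particular, $u$ is an isolated $L^1$-local minimizer.
\item[(b)] More generally, let $\ell=(\ell_1,\dots,\ell_k)$ be moments such that $\partial^2F>0$ on $\ker\ell'\setminus\{0\}$. Then there are $c,\delta,K>0$ such that
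$$
F(v)+K|\ell(v)|^2\ge F(u)+c\,\D(v)\qquad\text{for all }v\in\mathcal A\text{ with }\|v-u\|_{L^1}<\delta .
$$
\end{itemize}
\end{theorem}

Moments as in (b) always exist; see Lemma~\ref{lem:mom}.

\begin{remark}
With $\kappa=0$, conditions (W1) and (W2) are the classical necessary conditions for strong local minimality; for (W2) see \cite{Mey,BaMa}. The inequality $\partial^2F\ge0$ is necessary by \eqref{taylor}. Condition (iv) cannot be removed, as observed in \cite{BM}.
\end{remark}

For the second theorem, let $F$ be the Mumford--Shah functional:
\begin{equation}\label{MS}
d=1,\qquad W(x,a,\xi)=|\xi|^2+\beta|a-g(x)|^2,\qquad\varphi(x,n)=|n|,
\end{equation}
with $\beta\ge0$ and $g\in C^2(\ombar)$. Conditions (W1) and (W2) then hold automatically. Given $0<\eta_\e=o(\e)$, we set
$$
AT_\e(v,z):=\int_\Omega\Bigl((\eta_\e+z^2)|\nabla v|^2+\beta|v-g|^2+\e|\nabla z|^2+\frac{(1-z)^2}{4\e}\Bigr)dx
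$$
for $v,z\in H^1(\Omega)$ with $v=u$ in $D$. A \emph{critical point} of $AT_\e$ is such a pair, with $0\le z\le1$, at which the first variation vanishes in all Lipschitz directions that preserve the condition on $D$.

\begin{theorem}\label{teo:AT}
Let $u$ be a nondegenerate regular critical point of the Mumford--Shah functional \eqref{MS}. Then, for all small $\e>0$, there is a critical point $(u_\e,z_\e)$ of $AT_\e$ such that $u_\e\to u$ in $L^1(\Omega)$ and $AT_\e(u_\e,z_\e)\to F(u)$. Moreover, $(\eta_\e+z_\e^2)^{1/2}\nabla u_\e\to\nabla u$ in $L^2$, and the measures $\bigl(\e|\nabla z_\e|^2+(1-z_\e)^2/(4\e)\bigr)dx$ converge weakly$^*$ to the surface measure on $\Gamma$.
\end{theorem}

\section{Computation of the second variation}\label{sect:var}

From now on, $u$ is a regular critical point satisfying the strong Weierstrass conditions. We expand $F$ along variations whose gradients in the bulk are bounded, but not necessarily small.

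\begin{proposition}\label{prop:exp}
Let $\delta_n>0$ be a bounded sequence. Let $\psi_n$ and $\phi_n^\pm$ be Lipschitz on $\Gamma$ and $\Omega^\pm$ respectively, with $\phi_n^\pm=0$ in $D$. Assume that
\begin{equation}\label{hyp}
\|\psi_n\|_{W^{1,\infty}}+\|\phi_n\|_\infty\to0,\qquad\sup_n\|\nabla\phi_n\|_\infty<\infty,\qquad\delta_n^{-1}(\psi_n,\phi_n)\wto(\psi,w)\text{ in }\V .
\end{equation}
Set $u_n:=u^\pm+\phi_n^\pm\circ\Theta_{\psi_n}^{-1}$ in $\Omega^\pm_{\psi_n}$. Then
\begin{equation}\label{exp}
F(u_n)-F(u)=\int_{\Gamma_{\psi_n}}\W(x,\nu_{\psi_n})\,d\hn+\sum_\pm\int_{\Omega^\pm}\E^\pm(x,\phi_n^\pm,\nabla\phi_n^\pm)\,dx+\frac{\delta_n^2}2Q_0(\psi,w)+o(\delta_n^2).
\end{equation}
Moreover, $\ell(u_n)=\delta_n\ell'(\psi,w)+o(\delta_n)$ for every moment $\ell$.
\end{proposition}

\begin{proof}
By (iv), the jump set of $u_n$ is $\Gamma_{\psi_n}$ for large $n$. Put $\tilde\phi_n^\pm:=\phi_n^\pm\circ\Theta_{\psi_n}^{-1}$. We split $\varphi=Z\cdot n+\W$ and $W=W^\pm+(f^\pm\cdot\tilde\phi_n^\pm+\sigma^\pm:\nabla\tilde\phi_n^\pm)+\E^\pm$, and treat the terms separately.

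\smallskip\noindent{\it Step 1. The terms $Z\cdot n$ and $W^\pm$.}
Apply the divergence theorem between $\Gamma$ and $\Gamma_{\psi_n}$. After subtracting $F(u)$, these terms give
$$
\int_\Gamma\int_0^{\psi_n}h\,dt\,dy+\int_{\partial\Gamma}\int_0^{\psi_n}b\,dt\,dy .
$$
Both $h$ and $b$ vanish at $t=0$, by (ii) and (iii). Since $\psi_n/\delta_n\to\psi$ in $L^2(\Gamma)$ and in $L^2(\partial\Gamma)$, we obtain $\delta_n^2/2$ times the first two terms of $Q_0$, up to $o(\delta_n^2)$.

\smallskip\noindent{\it Step 2. The linear terms.}
We integrate by parts in $\Omega^\pm_{\psi_n}$. By (i), the resulting volume term lives in the layer $\Omega^\pm_{\psi_n}\setminus\Omega^\pm$, where $f^\pm-\dive\sigma^\pm=o(1)$. It is therefore bounded by $o(1)\|\psi_n\|_{L^2}\|\phi_n\|_{H^1}=o(\delta_n^2)$. The term on $\partial\Omega$ lives on the lateral boundary of the same layer, where $|\sigma^\pm\nu_{\partial\Omega}|\le C|t|$. It is bounded by $C\|\phi_n\|_\infty\int_{\partial\Gamma}\psi_n^2=o(\delta_n^2)$. By \eqref{area}, the term on $\Gamma_{\psi_n}$ equals
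$$
\mp\int_\Gamma\phi_n^\pm(y,0)\cdot\bigl(j\sigma^\pm(\nabla t-\nabla\psi_n)\bigr)\big|_{t=\psi_n}\,dy
=\pm\int_\Gamma\phi_n^\pm\cdot(\sigma^\pm\nabla\psi_n-\psi_nq^\pm)\,dy+o(\delta_n^2),
$$
because $\sigma^\pm\nabla t=0$ on $\Gamma$. This gives $\delta_n^2/2$ times the last term of $Q_0$, up to $o(\delta_n^2)$.

\smallskip\noindent{\it Step 3. The excess.}
By Taylor's formula, $\E^\pm$ is a quadratic form in $(a,\xi)$ whose coefficients are continuous in $(x,a,\xi)$. The gradients $\nabla\phi_n$ are bounded and $\Theta_{\psi_n}\to Id$ in $W^{1,\infty}$. Thus changing variables by $\Theta_{\psi_n}$ in the integral of $\E^\pm$ produces an error $o(1)\|\phi_n\|_{H^1}^2$. This proves \eqref{exp}.

The assertion on $\ell$ is a first order Taylor expansion.
\end{proof}

For a smooth variation and $s\to0^+$, take $\psi_n=s\psi$ and $\phi_n=s\,w\circ\Theta_{s\psi}$. We obtain
\begin{equation}\label{taylor}
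F(u_{s\psi,sw})=F(u)+\frac{s^2}2\,\partial^2F[\psi,w]+o(s^2).
\end{equation}

\begin{lemma}\label{lem:mom}
There are finitely many moments $\ell$ such that $\partial^2F>0$ on $\ker\ell'\setminus\{0\}$. If $u$ is nondegenerate, its index $k$ is finite and $k$ moments suffice. In that case there is a $k$-dimensional space $\mathcal N$ of smooth variations on which $\partial^2F$ is negative definite, and $\ell':\mathcal N\to\R^k$ is invertible.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:qc}(a) to $\E^\pm-\kappa V$ and to the maps $sw^\pm$, with $w$ smooth, and let $s\to0$. It follows that the first term in \eqref{d2F} is at least $c\|\nabla w\|_{L^2}^2-C\|w\|_{L^2}^2$. By (W1), the second term is at least $c\|\nabla_\Gamma\psi\|_{L^2}^2$. Hence $\partial^2F$ is a compact perturbation of a coercive form. The eigenvectors with nonpositive eigenvalue span a finite-dimensional space $\V_0$, and $\partial^2F$ is coercive on $\V_0^\perp$. If $u$ is nondegenerate, then $\dim\V_0=k$.

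By (iv), the graphs of $u^\pm$ over $\overline{\Omega^\pm}$ are disjoint. On each of them we can therefore prescribe $\partial_a\Xi$ while keeping $\Xi=0$, or prescribe $\Xi$. So the functionals $\ell'$ separate the points of $\V$, and they are dense in $\V^*$. We approximate the orthogonal projection onto $\V_0$ by such functionals, and a basis of $\V_0$ by smooth variations. The strict inequalities persist. Finally, $\mathcal N\cap\ker\ell'=\{0\}$, because $\partial^2F$ has opposite signs on the two spaces.
\end{proof}

\section{Reduction to Lipschitz variations}\label{sect:red}

In this section we fix $v_n\in\mathcal A\setminus\{u\}$ with $v_n\to u$ in $L^1$ and $\sup_nF(v_n)<\infty$, and we set $d_n:=\D(v_n)$. By \eqref{growth}, the sequence $\D(v_n,\Omega^+)$ is bounded. Passing to a subsequence, we may assume that $d_n\to d_\infty\in[0,\infty)$. Constants do not depend on $n$.

\begin{lemma}[separating sets]\label{lem:sep}
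There are $\theta_n\to0^+$ and sets $E_n$ such that
\begin{itemize}
\item[(a)] $\D(v_n,E_n)\le Cd_n$ and $E_n\triangle\Omega^+\subset\{|t|\le C\theta_n\}$;
\item[(b)] $\hn(\partial^*E_n\setminus J_{v_n})=o(d_n)$;
\item[(c)] $|\{|v_n-u_{E_n}|>\theta_n\}|=o(d_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose sets $E_n^0$ with $\D(v_n,E_n^0)\le Cd_n$ and $|E_n^0\triangle\Omega^+|\to0$. We take almost optimal sets if $d_\infty=0$, and $E_n^0=\Omega^+$ otherwise.

\smallskip\noindent{\it Step 1. A trace inequality.}
Since $X\cdot e\ge c>0$ in $\mathcal U$ and $e=0$ outside, we have $X\cdot n\ge c-C|n-e|^2$ in $\Omega$ for all unit vectors $n$, with a smaller $c>0$. Let $A$ have finite perimeter. Apply the divergence theorem to $X$ in $A\cap E_n^0$ and in $A\setminus E_n^0$. There is no flux through $\partial\Omega$. On $\partial^*E_n^0$, the inner normals of these two sets are $\nu_{E_n^0}$ and $-\nu_{E_n^0}$ respectively. Hence
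\begin{equation}\label{trace}
P(A\cap E_n^0)+P(A\setminus E_n^0)\le C\bigl(\hn(\partial^*A\setminus\partial^*E_n^0)+d_n+|A|\bigr).
\end{equation}

\smallskip\noindent{\it Step 2. The set where $v_n$ is far from $u^\pm$ is negligible.}
Let
$$
\chi^\pm(x,a):=\bigl(|a-u^\pm(x)|+\dist(x,\Omega^\pm)\bigr)\wedge1 .
$$
By (iv), $\chi^++\chi^-\ge c>0$. Define $\gamma_n:=\chi^+(x,v_n)$ in $E_n^0$ and $\gamma_n:=\chi^-(x,v_n)$ elsewhere. Then $\gamma_n\in SBV(\Omega)$, $\gamma_n\to0$ in measure, and $J_{\gamma_n}\subset J_{v_n}\cup\partial^*E_n^0$. Moreover $|\nabla\gamma_n|\le C(1+|G_n|)$, where $G_n:=\nabla v_n-\nabla u_{E_n^0}$. Set
$$
A_{n,s}:=\{\gamma_n>s\},\qquad m_n(s):=\int_{A_{n,s}}(1+|G_n|)\,dx .
$$
By \eqref{coarea} and \eqref{trace}, for a.e.\ $s$,
\begin{equation}\label{per}
P(A_{n,s}\cap E_n^0)+P(A_{n,s}\setminus E_n^0)\le C\bigl(d_n-m_n'(s)+|A_{n,s}|\bigr).
\end{equation}

We claim that $m_n(\theta)=o(d_n)$ for every fixed $\theta>0$. Otherwise, there is $\e>0$ such that $m_n(\theta)\ge2\e d_n$ along a subsequence. As $V$ is superlinear and $\int V(G_n)\le Cd_n$, we have $m_n(s)\le\e d_n+C_\e|A_{n,s}|$. So for $s\in[\theta/2,\theta]$,
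$$
2\e d_n\le m_n(s)\le2C_\e|A_{n,s}|\le2C_\e|A_{n,\theta/2}|\to0 .
$$
The isoperimetric inequality and \eqref{per} then give $m_n^{(N-1)/N}\le C_\e(m_n-m_n')$ a.e.\ in this interval. For large $n$, it follows that $-m_n'\ge c_\e m_n^{(N-1)/N}$. Since $m_n$ is positive and nonincreasing there, we get $m_n(\theta/2)^{1/N}\ge c_\e\theta/(2N)$. This contradicts $m_n(\theta/2)\to0$ and proves the claim.

By a diagonal argument we choose $\theta_n\to0$ such that $m_n(\theta_n/2)=o(\theta_nd_n)$. There is $s\in(\theta_n/2,\theta_n)$ at which \eqref{per} holds and $-m_n'(s)=o(d_n)$. The set $A_n:=A_{n,s}$ then satisfies
\begin{equation}\label{An}
\int_{A_n}(1+|G_n|)\,dx=o(\theta_nd_n),\qquad P(A_n\cap E_n^0)+P(A_n\setminus E_n^0)\le Cd_n .
\end{equation}

\smallskip\noindent{\it Step 3. Closing the holes.}
Consider the $SBV$ function
$$
\omega_n(x):=\min\bigl\{\chi^+(x,v_n(x)),\,(4\theta_n-\dist(x,\Omega^-))^+\bigr\},
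$$
which jumps only on $J_{v_n}$. For large $n$ we have $\omega_n\le\theta_n$ in $E_n^0\setminus A_n$, and $\omega_n\ge3\theta_n$ in $\Omega\setminus(E_n^0\cup A_n)$. Also $|\nabla\omega_n|\le C(1+|G_n|)$. By \eqref{coarea} and \eqref{An}, there is $s_n\in(\theta_n,2\theta_n)$ such that $E_n:=\{\omega_n<s_n\}$ satisfies (b). Since $E_n\triangle E_n^0\subset A_n$ and $|v_n-u_{E_n^0}|\le\theta_n$ outside $A_n$, we obtain (c).

The set $E_n$ contains all points at distance larger than $3\theta_n$ from $\Omega^-$, and no point at distance larger than $2\theta_n$ from $\Omega^+$. This gives the inclusion in (a).

By \eqref{An}, the set $A_n$ has density zero at all points of $\partial^*E_n^0$ outside a set of area at most $Cd_n$. Almost every such point belongs to $\partial^*E_n$, with the same normal. Conversely,
$$
\partial^*E_n\setminus\partial^*E_n^0\subset(\partial^*E_n\setminus J_{v_n})\cup(J_{v_n}\setminus\partial^*E_n^0),
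$$
and this set has area at most $Cd_n$. Together with $|E_n\triangle E_n^0|=o(d_n)$, these facts give $\D(v_n,E_n)\le Cd_n$.
\end{proof}

\begin{lemma}[Lipschitz graphs]\label{lem:graph}
There are Lipschitz functions $\psi_n$ on $\Gamma$ and Borel sets $B_n\subset\Gamma$ such that
\begin{itemize}
\item[(a)] $\|\psi_n\|_\infty\le C\theta_n$, $\|\nabla\psi_n\|_\infty\to0$ and $\|\psi_n\|^2_{H^1}\le Cd_n$;
\item[(b)] $|E_n\triangle\Omega^+_{\psi_n}|+\theta_n\hn(\partial^*E_n\triangle\Gamma_{\psi_n})=o(d_n)$;
\item[(c)] for a.e.\ $y\in\Gamma\setminus B_n$, the point $(y,\psi_n(y))$ belongs to $\partial^*E_n$, and $\nu_{E_n}=\nu_{\psi_n}$ there;
\item[(d)] $\hn(B_n)\to0$ if $d_\infty=0$, while $\psi_n=0$ if $d_\infty>0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $d_\infty>0$, it suffices to take $\psi_n=0$ and $B_n=\Gamma$. Assume $d_\infty=0$, and set $\lambda_n:=(\theta_n+d_n^{1/N})^{1/4}$. Let $\pi(y,t):=y$, and let $\mathfrak n_n(y)$ be the number of points of $\partial^*E_n$ in $\pi^{-1}(y)$.

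We slice along the trajectories of $X$. For a.e.\ $y$, the number $\mathfrak n_n(y)$ is odd, and $\nu_{E_n}\cdot X<0$ at exactly $(\mathfrak n_n(y)-1)/2$ of these points. For a small $c>0$ we have $|\nu_{E_n}-e|\ge c$ wherever $\nu_{E_n}\cdot X\le c$. Hence the area formula and the bound on $\Tilt(E_n)$ give
\begin{equation}\label{slice}
\int_\Gamma(\mathfrak n_n-1)\,dy\le Cd_n,\qquad\hn(\partial^*E_n\cap\pi^{-1}(B))\le C(\hn(B)+d_n)
\end{equation}
for every Borel set $B\subset\Gamma$.

Define $\hat\psi_n(y):=\int(1_{\Omega^+}-1_{E_n})(y,t)\,dt$, so that $|\hat\psi_n|\le C\theta_n$. The coordinate directions $y$ are orthogonal to $e$. Therefore $|D\hat\psi_n|$ is at most $C$ times the push-forward under $\pi$ of the measure $|\nu_{E_n}-e|\,\hn$ on $\partial^*E_n$. The part of this measure where $|\nu_{E_n}-e|>\lambda_n$ has mass at most $Cd_n/\lambda_n$. The push-forward of the rest is at most $C\lambda_n\mathfrak n_n\,dy$. Thus
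$$
|D\hat\psi_n|\le C\lambda_n\,dy+\mu_n,\qquad\mu_n(\Gamma)\le Cd_n/\lambda_n .
$$
The set $B_n:=\{M\mu_n>\lambda_n\}\cup\{\mathfrak n_n\ne1\}$ satisfies $\hn(B_n)\le Cd_n/\lambda_n^2\to0$. Lemma~\ref{lem:lip} gives a $C\lambda_n$-Lipschitz function $\psi_n$, with $|\psi_n|\le C\theta_n$, which equals $\hat\psi_n$ a.e.\ outside $B_n$. Property (c) follows.

By \eqref{slice}, $\hn(\partial^*E_n\triangle\Gamma_{\psi_n})\le Cd_n/\lambda_n^2$. The same quantity bounds $P(E_n\triangle\Omega^+_{\psi_n})$, so $|E_n\triangle\Omega^+_{\psi_n}|\le C(d_n/\lambda_n^2)^{N/(N-1)}$. Our choice of $\lambda_n$ gives (b). Finally,
$$
\int_\Gamma|\nabla\psi_n|^2\,dy\le C\Tilt(E_n)+C\lambda_n^2\hn(B_n)\le Cd_n,
$$
and $\|\psi_n\|_{L^1}\le C|\Omega^+_{\psi_n}\triangle\Omega^+|\le C\sqrt{d_n}$. This proves (a).
\end{proof}

We now pull $v_n$ back to the fixed domains, setting $w_n^\pm:=(v_n-u^\pm)\circ\Theta_{\psi_n}$ in $\Omega^\pm$. When no confusion can arise we omit the superscripts, and integrals are summed over the two sides.

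\begin{lemma}[Lipschitz displacements]\label{lem:bulk}
Up to a subsequence, there is $(\psi,w)\in\V$ with the following property. For every integer $I\ge1$, along a further subsequence, there are Lipschitz maps $\phi_n$ vanishing in $D$ and Borel sets $R_n$ such that \eqref{hyp} holds with $\delta_n=\sqrt{d_n}$, $\phi_n=w_n$ a.e.\ outside $R_n$, and
\begin{equation}\label{Rn}
(1+\|\nabla\phi_n\|_\infty)^p\,|R_n|\le Cd_n/I .
\end{equation}
The constant $C$ does not depend on $I$. If $d_\infty>0$, then $(\psi,w)=0$.
\end{lemma}

\begin{proof}
By the two previous lemmas,
$$
\int V(\nabla w_n)\,dx\le Cd_n,\qquad|\{|w_n|>\theta_n\}|+\theta_n\hn(J_{w_n}\cap\Omega^\pm)=o(d_n).
$$
Let $\bar w_n$ be the projection of $w_n$ onto the closed ball of radius $\theta_n$ in $\R^d$. Then
$$
|D\bar w_n|\le(1+g_n)\,dx+\mu_n,
$$
where $g_n:=|\nabla w_n|1_{\{|\nabla w_n|>1\}}$ and $\mu_n$ has mass $o(d_n)$. By the maximal theorem,
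$$
\sum_{i\ge1}2^{ip}|\{Mg_n>2^i\}|\le C\int g_n^p\,dx\le Cd_n .
$$
Hence, along a subsequence, there is a fixed $\Lambda\in\{2,4,\dots,2^I\}$ such that $\Lambda^p|\{Mg_n>\Lambda\}|\le Cd_n/I$. Set
$$
R_n:=\{Mg_n>\Lambda\}\cup\{M\mu_n>1\}\cup\{|w_n|>\theta_n\},
$$
and let $\phi_n$ be the Lipschitz truncation of $\bar w_n$ given by Lemma~\ref{lem:lip}. Then $\|\nabla\phi_n\|_\infty\le C\Lambda$ and $|\phi_n|\le\theta_n$, and \eqref{Rn} holds for large $n$.

We have $\int|\nabla\phi_n|^2\le C_\Lambda d_n$. Also
$$
\|\phi_n\|_{L^1}\le C\int_\Omega|v_n-u|\wedge1\,dx+C\|\psi_n\|_{L^1}+|R_n|\le C\sqrt{d_n}.
$$
So $(\psi_n,\phi_n)/\sqrt{d_n}$ is bounded in $\V$. We first take $I=1$ and extract a weak limit $(\psi,w)$. If $d_\infty>0$, every such limit is zero. If $d_\infty=0$, then $|R_n|\to0$, so $w_n/\sqrt{d_n}\to w$ in measure. In both cases the limit is the same for all $I$.
\end{proof}

\section{Proof of Theorem~\ref{teo:min}}\label{sect:proof}

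\begin{proposition}\label{prop:liminf}
Let $v_n$ and $(\psi,w)$ be as in Section~\ref{sect:red}, and assume that $(F(v_n)-F(u))/d_n$ has a limit $\Delta\in[-\infty,+\infty]$. Then
\begin{itemize}
\item[(a)] $\Delta\ge\frac12\partial^2F[\psi,w]$;
\item[(b)] $\Delta>0$ if $(\psi,w)=0$;
\item[(c)] along a subsequence, $\ell(v_n)/\sqrt{d_n}\to\ell'(\psi,w)$ for every moment $\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $I$. Let $\phi_n$ and $R_n$ be given by Lemma~\ref{lem:bulk}, and let $u_n$ be as in Proposition~\ref{prop:exp}. The constants $c$ and $C$ below do not depend on $I$.

\smallskip\noindent{\it Step 1. Comparison of $v_n$ with $u_n$.}
By Lemma~\ref{lem:sep}(b),
$$
\int_{J_{v_n}}\varphi\,d\hn\ge\int_{\partial^*E_n}\bigl(Z\cdot\nu_{E_n}+\W(x,\nu_{E_n})\bigr)d\hn+c\,\hn(J_{v_n}\setminus\partial^*E_n)-o(d_n).
$$
Let $S_n:=E_n\triangle\Omega^+_{\psi_n}$, which is contained in $\{|t|\le C\theta_n\}$. By (iii), $|Z\cdot\nu_{\partial\Omega}|\le C\theta_n$ on the corresponding part of $\partial\Omega$. The divergence theorem and the trace inequality in $BV(\Omega)$ give
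$$
\Bigl|\int_{\partial^*E_n}Z\cdot\nu_{E_n}\,d\hn-\int_{\Gamma_{\psi_n}}Z\cdot\nu_{\psi_n}\,d\hn\Bigr|\le C|S_n|+C\theta_nP(S_n)=o(d_n),
$$
where we used Lemma~\ref{lem:graph}(b).

The bulk densities of $v_n$ and $u_n$ agree a.e.\ outside $\Theta_{\psi_n}(R_n)$. On this set we use the lower bound in \eqref{growth} for $v_n$, and the upper bound together with \eqref{Rn} for $u_n$. We get
$$
\int_\Omega W(x,v_n,\nabla v_n)\,dx\ge\int_\Omega W(x,u_n,\nabla u_n)\,dx+c\int_{R_n}V(\nabla w_n)\,dx-Cd_n/I .
$$
Combining these estimates with \eqref{exp}, we arrive at
\begin{equation}\label{main}
\begin{split}
F(v_n)-F(u)\ge{}&\int_{\partial^*E_n}\W(x,\nu_{E_n})\,d\hn+\int\E(x,\phi_n,\nabla\phi_n)\,dx+\frac{d_n}2Q_0(\psi,w)\\
&+c\,\hn(J_{v_n}\setminus\partial^*E_n)+c\int_{R_n}V(\nabla w_n)\,dx-Cd_n/I-o(d_n).
\end{split}
\end{equation}

\smallskip\noindent{\it Step 2. Proof of {\rm(a)}.}
By \eqref{W1}, Lemma~\ref{lem:graph}(a),(c) and \eqref{area},
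$$
\int_{\partial^*E_n}\W\,d\hn\ge\frac12\int_{\Gamma\setminus B_n}\partial_n^2\varphi(y,\nu)[\nabla\psi_n]^2\,dy-o(d_n).
$$
The form $\partial_n^2\varphi(y,\nu)$ is nonnegative. By Lemma~\ref{lem:graph}(d), $1_{\Gamma\setminus B_n}\nabla\psi_n/\sqrt{d_n}\wto\nabla\psi$ in $L^2$. So the lower limit of the right-hand side, divided by $d_n$, is at least half the second term of \eqref{d2F}. Lemma~\ref{lem:qc}(b) gives the same conclusion for the integral of $\E$ and the first term of \eqref{d2F}. Thus $\Delta\ge\frac12\partial^2F[\psi,w]-C/I$, and we let $I\to\infty$.

\smallskip\noindent{\it Step 3. Proof of {\rm(b)}.}
Let $(\psi,w)=0$. Applying Lemma~\ref{lem:qc}(b) to $\E^\pm-\kappa V$, we find
$$
\int\E(x,\phi_n,\nabla\phi_n)\,dx\ge\kappa\int V(\nabla\phi_n)\,dx-o(d_n).
$$
Since $\nabla\phi_n=\nabla w_n$ a.e.\ outside $R_n$, inequalities \eqref{main} and \eqref{W1} give
\begin{equation}\label{coer}
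F(v_n)-F(u)\ge c\Bigl(\Tilt(E_n)+\hn(J_{v_n}\setminus\partial^*E_n)+\int V(\nabla w_n)\,dx\Bigr)-Cd_n/I-o(d_n).
\end{equation}
We compare the bracket with $\D(v_n,E_n)$. The holes $\partial^*E_n\setminus J_{v_n}$ have area $o(d_n)$, and
$$
\int_\Omega V(\nabla v_n-\nabla u_{E_n})\,dx\le C\int V(\nabla w_n)\,dx+C|S_n| .
$$
The last two terms of $\D(v_n,E_n)$ are $o(d_n)$. This is clear if $d_\infty>0$, since they tend to zero. If $d_\infty=0$, it follows from
$$
|E_n\triangle\Omega^+|+\int_\Omega|v_n-u|\wedge1\,dx\le C\bigl(\|\psi_n\|_{L^1}+\|\phi_n\|_{L^1}+|R_n|+|S_n|\bigr)=o(\sqrt{d_n}).
$$
Hence the bracket in \eqref{coer} is at least $c\,\D(v_n,E_n)-o(d_n)\ge c\,d_n-o(d_n)$. So $\Delta\ge c-C/I$, which is positive for large $I$.

\smallskip\noindent{\it Step 4. Proof of {\rm(c)}.}
If $d_\infty>0$, both sides of (c) are zero in the limit. Otherwise $|\ell(v_n)-\ell(u_n)|\le C|R_n|=o(\sqrt{d_n})$, and we apply Proposition~\ref{prop:exp}.
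\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:min}]
Part (a) is the case $k=0$ of part (b). If (b) fails, there are $v_n\in\mathcal A\setminus\{u\}$ converging to $u$ in $L^1$ such that
$$
F(v_n)+n|\ell(v_n)|^2<F(u)+\D(v_n)/n .
$$
By \eqref{growth} we have $\D(v_n)\le C+CF(v_n)$, so $F(v_n)$ is bounded. Proposition~\ref{prop:liminf} applies to a subsequence, with $\Delta\le0$. By its part (a), $\Delta$ is finite. Hence $n|\ell(v_n)|^2/d_n$ is bounded, and part (c) gives $\ell'(\psi,w)=0$. Part (a) also gives $\partial^2F[\psi,w]\le0$. By assumption, $(\psi,w)=0$. Then part (b) gives $\Delta>0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{teo:AT}}\label{sect:AT}

Let $F$ be as in \eqref{MS}. We recall three facts from the proof of the Ambrosio--Tortorelli theorem; see \cite{AT} and \cite[Chapter~4]{Bra}. Suppose that $v_\e$ is bounded in $L^\infty$, that $0\le z_\e\le1$, and that $AT_\e(v_\e,z_\e)$ is bounded. First, a subsequence of $v_\e$ converges in $L^1$ to some $v\in SBV(\Omega)$, and $F(v)\le\liminf AT_\e(v_\e,z_\e)$. Second, by slicing,
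\begin{equation}\label{slicing}
\liminf_{\e\to0}\int_A(1-z_\e)|\nabla z_\e\cdot n|\,dx\ge\int_{J_v\cap A}|\nu_v\cdot n|\,d\hn
\end{equation}
for every open set $A\subset\Omega$ and every unit vector $n$. Third, there is a recovery sequence for $u$: it converges to $u$, its energy tends to $F(u)$, and its first component is bounded by $\|u\|_\infty$ and equals $u$ outside $\mathcal U$.

The next lemma is of Reshetnyak type; compare \cite{BMR}.

\begin{lemma}\label{lem:resh}
Let $(v_\e,z_\e)$ be as above, with $v_\e\to u$ in $L^1$ and $\limsup AT_\e(v_\e,z_\e)\le F(u)$. Then $(\eta_\e+z_\e^2)^{1/2}\nabla v_\e\to\nabla u$ in $L^2$. Moreover, weakly$^*$ in $\ombar$,
$$
\frac{(1-z_\e)^2}{4\e}\,dx\wto\frac12\,\hn|_\Gamma,\qquad\e\,\nabla z_\e\otimes\nabla z_\e\,dx\wto\frac12\,\nu\otimes\nu\,\hn|_\Gamma .
$$
\end{lemma}

\begin{proof}
By the coarea formula, there are levels $s_\e\in(\frac14,\frac12)$ such that the sets $\{z_\e>s_\e\}$ have bounded perimeter. Their complements have vanishing measure. The $SBV$ compactness theorem \cite[Theorems~4.7 and~4.8]{AFP}, applied to $v_\e1_{\{z_\e>s_\e\}}$, shows that $(\eta_\e+z_\e^2)^{1/2}\nabla v_\e\wto\nabla u$ in $L^2$.

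Let $\tilde e$ be a continuous field with $|\tilde e|\le1$ and $\tilde e=\nu$ on $\Gamma$. We write
\begin{multline*}
\e|\nabla z_\e|^2+\frac{(1-z_\e)^2}{4\e}=(1-z_\e)|\nabla z_\e\cdot\tilde e|\\
+\Bigl(\sqrt\e\,|\nabla z_\e\cdot\tilde e|-\frac{1-z_\e}{2\sqrt\e}\Bigr)^2+\e\bigl(|\nabla z_\e|^2-(\nabla z_\e\cdot\tilde e)^2\bigr).
\end{multline*}
Using \eqref{slicing} on small disjoint balls, we see that every weak$^*$ limit of the first term on the right is at least $\hn|_\Gamma$. The upper bound on the energy then forces equality in both lower bounds. So the weak convergence in $L^2$ is strong, the first term converges to $\hn|_\Gamma$, and the other two tend to zero in $L^1$. The assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:AT}]
Let $k$, $\ell$ and $\mathcal N$ be given by Lemma~\ref{lem:mom}. Let $(\psi_i,w_i)$, $i=1,\dots,k$, be a basis of $\mathcal N$, and put $(\psi_\alpha,w_\alpha):=\sum_i\alpha_i(\psi_i,w_i)$ for $\alpha\in\R^k$.

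\smallskip\noindent{\it Step 1. A family of deformations.}
Set $c_i:=-\nu\cdot D(\psi_iX)\nu$ on $\Gamma$, and define
$$
\Phi_\alpha(y,t):=\Bigl(y,\ t+\zeta(t)\sum_i\alpha_i\bigl(\psi_i(y)+t\,c_i(y)\bigr)\Bigr),
$$
extended by the identity outside $\mathcal U$. For small $\alpha$ this is a diffeomorphism of $\ombar$ that maps $\Omega^\pm$ onto $\Omega^\pm_{\psi_\alpha}$. The fields $X_i:=\partial_{\alpha_i}\Phi_\alpha|_{\alpha=0}$ satisfy $\nu\cdot DX_i\nu=0$ on $\Gamma$. Therefore
\begin{equation}\label{stretch}
|D\Phi_\alpha^{-T}\nu|=1+O(|\alpha|^2)\qquad\text{on }\Gamma .
\end{equation}

By (iv) we can choose $\varrho^\pm\in C_c^\infty(\ombar\times\R)$, with disjoint supports, equal to $1$ near the graph of $u^\pm$ over $\overline{\Omega^\pm}$. Set
$$
A_\alpha(x,a):=a+\sum_\pm\varrho^\pm(x,a)\bigl((u^\pm+w^\pm_\alpha)(\Phi_\alpha(x))-u^\pm(x)\bigr).
$$
For small $\alpha$, the map $(\Phi_\alpha,A_\alpha)$ is a $C^3$ diffeomorphism of $\ombar\times\R$, and it is the identity on $D\times\R$. It acts on functions by
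$$
(T_\alpha v)(\Phi_\alpha(x)):=A_\alpha(x,v(x)),\qquad T_\alpha(v,z):=(T_\alpha v,\,z\circ\Phi_\alpha^{-1}).
$$
Note that $T_0$ is the identity and $T_\alpha u=u_{\psi_\alpha,w_\alpha}$. With $J_\alpha:=\det D\Phi_\alpha$, a change of variables gives
\begin{equation}\label{change}
\begin{split}
AT_\e(T_\alpha(v,z))=\int_\Omega\Bigl(&(\eta_\e+z^2)\bigl|D\Phi_\alpha^{-T}(\nabla_xA_\alpha+\partial_aA_\alpha\nabla v)\bigr|^2+\beta|A_\alpha-g\circ\Phi_\alpha|^2\\
&+\e|D\Phi_\alpha^{-T}\nabla z|^2+\frac{(1-z)^2}{4\e}\Bigr)J_\alpha\,dx ,
\end{split}
\end{equation}
where $A_\alpha$ and its derivatives are evaluated at $(x,v(x))$. The coefficients are of class $C^2$ in $\alpha$.

It follows that, for every sequence as in Lemma~\ref{lem:resh},
\begin{equation}\label{C2}
AT_\e(T_\alpha(v_\e,z_\e))\to H(\alpha):=F(T_\alpha u)+\frac12\int_\Gamma\bigl(|D\Phi_\alpha^{-T}\nu|-1\bigr)^2J_\alpha\,d\hn
\end{equation}
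in $C^2$ with respect to $\alpha$ near $0$. Here we used $\hn(\Phi_\alpha(\Gamma))=\int_\Gamma|D\Phi_\alpha^{-T}\nu|J_\alpha\,d\hn$. The last integral in \eqref{C2} corresponds to the extra term in the limit of second inner variations found in \cite{Le,BMR}. By \eqref{stretch} it is $O(|\alpha|^4)$. Hence \eqref{taylor} gives
$$
H(\alpha)=F(u)+\tfrac12\partial^2F[\psi_\alpha,w_\alpha]+o(|\alpha|^2).
$$

We fix a small closed ball $B\subset\R^k$, centered at $0$, on which $D^2H$ is negative definite. The maximum of $H$ on $B$ is then $H(0)=F(u)$, and it is attained only at $0$.

The map $\alpha\mapsto\ell(T_\alpha v)$ depends continuously in $C^1(B)$ on $v\in L^1$, again by a change of variables. For $v=u$ it vanishes at $0$, and its differential there is $\ell'|_{\mathcal N}$, which is invertible. We choose first $B$ and then $\delta_0>0$ so small that, whenever $\|v-u\|_{L^1}\le\delta_0$,
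\begin{itemize}
\item the map $\alpha\mapsto\ell(T_\alpha v)$ has exactly one zero in $B$;
\item $\|T_\alpha v-u\|_{L^1}<\delta$ for all $\alpha\in B$, with $\delta$ given by Theorem~\ref{teo:min}(b).
\end{itemize}

\smallskip\noindent{\it Step 2. A min--max problem.}
We minimize
$$
G_\e(v,z):=\max_{\alpha\in B}AT_\e(T_\alpha(v,z))+|\ell(v)|^2
$$
among the pairs $v,z\in H^1(\Omega)$ with $v=u$ in $D$ and $\|v-u\|_{L^1}\le\delta_0$. Let $M_0$ be larger than $\|u\|_\infty$ and $\|g\|_\infty$, and such that $\varrho^\pm$ and the functions defining $\ell$ vanish for $|a|\ge M_0$. Truncating $v$ to $[-M_0,M_0]$ and $z$ to $[0,1]$ commutes with $T_\alpha$, preserves the constraints, and does not increase $G_\e$. On truncated pairs, $G_\e$ is coercive and weakly lower semicontinuous in $H^1\times H^1$. Hence there is a truncated minimizer $U_\e=(v_\e,\tilde z_\e)$ for small $\e$. Testing with the recovery sequence and using \eqref{C2}, we get
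\begin{equation}\label{upper}
\limsup_{\e\to0}G_\e(U_\e)\le F(u).
\end{equation}

Let $v\in\mathcal A$ be the $L^1$ limit of a subsequence of $v_\e$. By lower semicontinuity and \eqref{upper},
$$
F(T_\alpha v)+|\ell(v)|^2\le F(u)\qquad\text{for every }\alpha\in B .
$$
Choose $\alpha\in B$ with $\ell(T_\alpha v)=0$. Theorem~\ref{teo:min}(b) gives $F(T_\alpha v)\ge F(u)+c\,\D(T_\alpha v)$. Hence $T_\alpha v=u$ and $\ell(v)=0$. By the uniqueness of the zero, $\alpha=0$, and so $v=u$.

Thus $v_\e\to u$, and the constraint $\|v-u\|_{L^1}\le\delta_0$ is inactive for small $\e$. By \eqref{upper}, Lemma~\ref{lem:resh} and \eqref{C2} apply to $U_\e$. For small $\e$, the function $\alpha\mapsto AT_\e(T_\alpha U_\e)$ is therefore strictly concave on $B$. It has a unique maximum point $\alpha_\e$, and $\alpha_\e\to0$. We define
$$
(u_\e,z_\e):=T_{\alpha_\e}U_\e .
$$
Then $u_\e\to u$ in $L^1$ and $AT_\e(u_\e,z_\e)\to F(u)$. Lemma~\ref{lem:resh} gives the other convergences in the statement.

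\smallskip\noindent{\it Step 3. Criticality.}
Let $U^s$ be a curve of pairs through $U^0=U_\e$ that satisfy the condition on $D$ and are continuous in $L^1$. Suppose that $AT_\e(T_\alpha U^s)$ is $C^1$ in $(s,\alpha)$ and that $\ell(U^s)$, meaning $\ell$ of the first component, is $C^1$ in $s$. Since the maximum point at $s=0$ is unique, we can differentiate the maximum there. Minimality gives
\begin{equation}\label{EL}
\frac d{ds}AT_\e(T_{\alpha_\e}U^s)\Big|_{s=0}+2\,\ell(v_\e)\cdot\frac d{ds}\ell(U^s)\Big|_{s=0}=0 .
\end{equation}
We use two kinds of curves. In both cases the required differentiability follows from a change of variables as in \eqref{change}.

First take $U^s:=T_{\alpha_\e}^{-1}T_{\alpha_\e+s\alpha}U_\e$, with $\alpha\in\R^k$. The first term in \eqref{EL} vanishes, because $\alpha_\e$ is an interior maximum point. As $\e\to0$, the linear maps $\alpha\mapsto\frac d{ds}\ell(U^s)|_{s=0}$ converge to the invertible map $\alpha\mapsto\ell'(\psi_\alpha,w_\alpha)$. Hence $\ell(v_\e)=0$ for small $\e$.

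Next take $U^s:=T_{\alpha_\e}^{-1}(u_\e+s\phi,\,z_\e+s\omega)$, where $\phi$ and $\omega$ are Lipschitz and $\phi=0$ in $D$. Now \eqref{EL} reads $\frac d{ds}AT_\e(u_\e+s\phi,z_\e+s\omega)|_{s=0}=0$. Thus $(u_\e,z_\e)$ is a critical point.
\end{proof}

\section{Applications and examples}\label{sect:ex}

Theorem~\ref{teo:min} characterizes nondegenerate critical points as minimax points in the $L^1$-topology.

\begin{corollary}
Let $u$ be a nondegenerate regular critical point of \eqref{F}, of index $k\ge1$, satisfying the strong Weierstrass conditions. There are $\delta>0$, a closed ball $B\subset\R^k$ centered at $0$, and an $L^1$-continuous map $\gamma_0$ from $B$ to $\mathcal O:=\{v\in\mathcal A:\|v-u\|_{L^1}<\delta\}$ such that:
\begin{itemize}
\item[(a)] $\gamma_0(0)=u$, and $F(\gamma_0(\alpha))<F(u)$ for $\alpha\ne0$;
\item[(b)] if $\gamma:B\to\mathcal O$ is $L^1$-continuous and equals $\gamma_0$ on $\partial B$, then $\sup_BF\circ\gamma\ge F(u)$, and the inequality is strict unless $u\in\gamma(B)$.
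\end{itemize}
\end{corollary}

\begin{proof}
Take $\ell$ and $\mathcal N$ from Lemma~\ref{lem:mom}, and let $\gamma_0(\alpha):=u_{\psi_\alpha,w_\alpha}$ as in Section~\ref{sect:AT}. For small $B$, part (a) follows from \eqref{taylor}, and $\ell\circ\gamma_0$ has degree $\pm1$ at $0$. Hence $\ell\circ\gamma$ has a zero, and we apply Theorem~\ref{teo:min}(b) there.
\end{proof}

\begin{example}[finite elasticity]
Let $d=N$, $p=2$ and $\varphi(x,n)=|n|$. Let $W=W(\xi)$ vanish on $SO(N)$, satisfy $W\ge c\dist^2(\cdot,SO(N))$, and have a bounded, uniformly continuous Hessian. We do not assume that $W$ is quasiconvex.

Applying the rigidity estimate of \cite{FJM} to $C^\pm_{x_0}\cap B_r$ and letting $r\to\infty$, we obtain (W2) when $\nabla u^\pm(x_0)$ is a rotation. The constant is uniform in $x_0$. By the uniform continuity of $D^2W$, condition (W2) persists when $\nabla u^\pm$ is close to $SO(N)$. Therefore every strictly stable regular critical point with sufficiently small strains is an isolated $L^1$-local minimizer. In particular, it cannot be improved by nucleating new cracks, by branching, or by healing part of $\Gamma$, as long as the competitor stays close in $L^1$.
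\end{example}

\begin{example}[unstable phase-field cracks]
Let $\Omega\subset\R^2$ be an ellipse with semiaxes $a_1>a_2$, and let $\Gamma$ be one of its axes. Let $D$ consist of one disc compactly contained in each half. Take $u^\pm=\pm1$ and $\beta=0$ in \eqref{MS}. Then $u$ is a regular critical point, and
$$
\partial^2F[\psi,w]=2\int_\Omega|\nabla w|^2\,dx+\int_\Gamma|\psi'|^2\,dy-\sum_{\partial\Gamma}H_{\partial\Omega}\,\psi^2 ,
$$
where $H_{\partial\Omega}$ is the curvature of $\partial\Omega$. The form in $\psi$ is positive on $H^1_0(\Gamma)$, whose orthogonal complement with respect to the form consists of the affine functions. It is negative on constants. On the arclength coordinate centered at the midpoint, it equals $2a_2(1-a_2^2/a_1^2)$ for the minor axis and $2a_1(1-a_1^2/a_2^2)$ for the major axis. So $u$ is nondegenerate, with index $1$ and $2$ respectively. By Theorem~\ref{teo:AT}, both cracks are limits of critical points of $AT_\e$, although neither is a local minimizer.
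\end{example}

\section{Appendix}

The following localization lemma is a variant of arguments in \cite{GM,CCK}.

\begin{lemma}\label{lem:qc}
Let $O=\Omega^\pm$. Let $\mathcal G(x,a,\xi)$ be continuous, together with its first and second derivatives in $z=(a,\xi)$, and suppose that $\mathcal G$ and $\partial_z\mathcal G$ vanish at $z=0$. Assume that $\int_{C^\pm_{x_0}}\mathcal G(x_0,0,\nabla\phi)\,dx\ge0$ for every $x_0\in\overline{O\setminus D}$ and every compactly supported Lipschitz map $\phi$.
\begin{itemize}
\item[(a)] For all $\Lambda,\e>0$ there are $C,\theta>0$ such that
$$
\int_O\mathcal G(x,\phi,\nabla\phi)\,dx\ge-\e\int_O|\nabla\phi|^2\,dx-C\int_O|\phi|^2\,dx
$$
whenever $\phi=0$ in $D\cap O$, $\|\nabla\phi\|_\infty\le\Lambda$ and $\|\phi\|_\infty\le\theta$.
\item[(b)] If $\phi_n$, $\delta_n$ and $w$ are as in Proposition~\ref{prop:exp}, then
$$
\liminf_{n\to\infty}\frac1{\delta_n^2}\int_O\mathcal G(x,\phi_n,\nabla\phi_n)\,dx\ge\frac12\int_O\partial_z^2\mathcal G(x,0)[(w,\nabla w)]^2\,dx .
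$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) On bounded sets we have $|\partial_a\mathcal G|\le C(|a|+|\xi|)$. By Young's inequality, it suffices to treat $\mathcal G(x,0,\xi)$. This is a quadratic form in $\xi$ with coefficients continuous in $(x,\xi)$.

Near each $x_0\in\overline{O\setminus D}$, the set $O$ is mapped onto its tangent cone by a diffeomorphism whose differential at $x_0$ is the identity. By the hypothesis and compactness, there is $r>0$ such that
\begin{equation}\label{small}
\int_O\mathcal G(x,0,\nabla\phi)\,dx\ge-\e\int_O|\nabla\phi|^2\,dx
\end{equation}
whenever $\phi=0$ in $D\cap O$, $\|\nabla\phi\|_\infty\le2\Lambda$, and the support of $\phi$ has diameter at most $r$.

Now let $\phi$ be as in (a), and fix a small $\tau>0$. Consider a grid of cubes of diameter $r$. By averaging over translations, we can place it so that the $\tau r$-neighborhood $S$ of its faces satisfies
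$$
\int_{S\cap O}|\nabla\phi|^2\,dx\le C\tau\int_O|\nabla\phi|^2\,dx .
$$
Let $\omega$ be a cut-off function that equals $1$ outside $S$, vanishes near the faces, and satisfies $|\nabla\omega|\le C/(\tau r)$. For small $\theta$, inequality \eqref{small} applies to $\omega\phi$ in each cube. Replacing $\phi$ by $\omega\phi$ changes both sides of \eqref{small} by at most
$$
C_\Lambda\int_{S\cap O}\bigl(|\nabla\phi|^2+(\tau r)^{-2}|\phi|^2\bigr)dx .
$$
Choosing $\tau$ small and renaming $\e$, we obtain (a).

(b) Passing to a subsequence, we may assume that $\delta_n$ converges. If its limit is positive, then $w=0$ and the claim follows from (a). Suppose that $\delta_n\to0$. Let $\tilde w$ be smooth and vanish in $D$, with $\|w-\tilde w\|_{H^1}\le1$. Put $\hat\phi_n:=\phi_n-\delta_n\tilde w$, $z_n:=(\hat\phi_n,\nabla\hat\phi_n)$, $z:=(w,\nabla w)$ and $\tilde z:=(\tilde w,\nabla\tilde w)$. The sequence $z_n$ is bounded in $L^\infty$ and tends to zero in measure, and $z_n/\delta_n\wto z-\tilde z$ in $L^2$. By Taylor's formula,
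$$
\frac1{\delta_n^2}\int_O\bigl(\mathcal G(x,z_n+\delta_n\tilde z)-\mathcal G(x,z_n)\bigr)dx\to\int_O\Bigl(\partial_z^2\mathcal G(x,0)[z-\tilde z,\tilde z]+\frac12\partial_z^2\mathcal G(x,0)[\tilde z]^2\Bigr)dx .
$$
By (a), the lower limit of $\delta_n^{-2}\int_O\mathcal G(x,z_n)\,dx$ is at least $-C\e-C_\e\|w-\tilde w\|^2_{L^2}$, with constants independent of $\tilde w$. We let $\tilde w\to w$ in $H^1$, and then $\e\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AcFu} E.~Acerbi, N.~Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Ration. Mech. Anal. 86 (1984).

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AT} L.~Ambrosio, V.~M.~Tortorelli, \emph{On the approximation of free discontinuity problems}, Boll. Un. Mat. Ital. B (7) 6 (1992).

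\bibitem{BMR} J.-F.~Babadjian, V.~Millot, R.~Rodiac, \emph{On the convergence of critical points of the Ambrosio--Tortorelli functional}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 41 (2024).

\bibitem{BRR} J.-F.~Babadjian, M.~Rakovsky, R.~Rodiac, \emph{Critical points of the two-dimensional Ambrosio--Tortorelli functional with convergence of the phase-field energy}, arXiv:2601.10875.

\bibitem{BaMa} J.~M.~Ball, J.~E.~Marsden, \emph{Quasiconvexity at the boundary, positivity of the second variation and elastic stability}, Arch. Ration. Mech. Anal. 86 (1984).

\bibitem{BM} M.~Bonacini, M.~Morini, \emph{Stable regular critical points of the Mumford--Shah functional are local minimizers}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 32 (2015); arXiv:1307.6730.

\bibitem{Bra} A.~Braides, \emph{Approximation of free-discontinuity problems}, Lecture Notes in Math. 1694, Springer, 1998.

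\bibitem{CMM} F.~Cagnetti, M.~G.~Mora, M.~Morini, \emph{A second order minimality condition for the Mumford--Shah functional}, Calc. Var. Partial Differential Equations 33 (2008).

\bibitem{CCK} J.~Campos Cordero, K.~Koumatos, \emph{Necessary and sufficient conditions for the strong local minimality of $C^1$ extremals on a class of non-smooth domains}, ESAIM Control Optim. Calc. Var. 26 (2020).

\bibitem{CGP} A.~Chambolle, A.~Giacomini, M.~Ponsiglione, \emph{Crack initiation in brittle materials}, Arch. Ration. Mech. Anal. 188 (2008).

\bibitem{Cri} R.~Cristoferi, \emph{A second order local minimality criterion for the triple junction singularity of the Mumford--Shah functional}, arXiv:1604.04143.

\bibitem{DFT} G.~Dal Maso, G.~A.~Francfort, R.~Toader, \emph{Quasistatic crack growth in nonlinear elasticity}, Arch. Ration. Mech. Anal. 176 (2005).

\bibitem{Dea} F.~Deangelis, \emph{Solution of the Mumford--Shah conjecture}, arXiv:2609.26732.

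\bibitem{DPP} G.~De Philippis, A.~Pigati, \emph{Non-degenerate minimal submanifolds as energy concentration sets: a variational approach}, Comm. Pure Appl. Math. 77 (2024).

\bibitem{FLS} G.~A.~Francfort, N.~Q.~Le, S.~Serfaty, \emph{Critical points of Ambrosio--Tortorelli converge to critical points of Mumford--Shah in the one-dimensional Dirichlet case}, ESAIM Control Optim. Calc. Var. 15 (2009).

\bibitem{FM} G.~A.~Francfort, J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998).

\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002).

\bibitem{GM} Y.~Grabovsky, T.~Mengesha, \emph{Sufficient conditions for strong local minima: the case of $C^1$ extremals}, Trans. Amer. Math. Soc. 361 (2009).

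\bibitem{IM} D.~Inauen, A.~Marchese, \emph{Quantitative minimality of strictly stable extremal submanifolds in a flat neighbourhood}, J. Funct. Anal. 275 (2018).

\bibitem{JS} R.~L.~Jerrard, P.~Sternberg, \emph{Critical points via $\Gamma$-convergence: general theory and applications}, J. Eur. Math. Soc. 11 (2009).

\bibitem{KS} R.~V.~Kohn, P.~Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{Le} N.~Q.~Le, \emph{On the second inner variation of the Allen--Cahn functional and its applications}, Indiana Univ. Math. J. 60 (2011).

\bibitem{Mey} N.~G.~Meyers, \emph{Quasi-convexity and lower semi-continuity of multiple variational integrals of any order}, Trans. Amer. Math. Soc. 119 (1965).

\bibitem{Mor} M.~Morini, \emph{Global calibrations for the non-homogeneous Mumford--Shah functional}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002).

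\bibitem{MS} D.~Mumford, J.~Shah, \emph{Optimal approximations by piecewise smooth functions and associated variational problems}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{PR} F.~Pacard, M.~Ritor\'e, \emph{From constant mean curvature hypersurfaces to the gradient theory of phase transitions}, J. Differential Geom. 64 (2003).

\bibitem{SW} A.~Szulkin, T.~Weth, \emph{The method of Nehari manifold}, in Handbook of nonconvex analysis and applications, International Press, 2010.

\bibitem{Whi} B.~White, \emph{A strong minimax property of nondegenerate minimal submanifolds}, J. Reine Angew. Math. 457 (1994).

\end{thebibliography}

\end{document}
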